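\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\td}{\tilde{d}}
\newcommand{\hd}{\hat{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MST}{\mathsf{MST}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ub}{\mathrm{cap}}
\newcommand{\E}{\mathbb{E}}

\title{Metric Reconstruction and MST in Doubling Spaces\\ with a Weak Distance Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a hidden $n$-point metric observed through the weak oracle of Bateni, Dharangutte, Jayaram and Wang: independently with probability $\delta<1/2$, each distance is replaced by a value of an adversary's choice. We show that the entire metric can be reconstructed from this oracle alone, at a price set by the dimension of the space.

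For doubling dimension $D$, let $\Lambda=O(\min\{D\log D,\log n\})$. In time $2^{O(\Lambda^2)}n^{O(1)}$ we estimate every distance up to a factor close to $1$ and an additive error at each endpoint. The expected sum of these errors is $O(\Lambda)$ times the weight of the Minimum Spanning Tree (MST). This gives $O(\Lambda)$-approximations for MST and the traveling salesman problem with no strong oracle queries. In bounded dimension we thus obtain a constant factor in polynomial time; the previous bound was $O(\log n)$, for $\delta<1/4$ and by an inefficient algorithm. We also prove that a ratio of $\Omega(D)$ is unavoidable even with $n/20$ strong queries, and that the exponent $\Lambda^2$ is optimal under the Strongish Planted Clique Hypothesis.
\end{abstract}

\section{Introduction}

Large data sets often come with two ways of comparing items. One is accurate and costly, and the other is cheap and sometimes badly wrong. Bateni, Dharangutte, Jayaram and Wang~\cite{BDJW} formalized this situation as the \emph{Weak-Strong Oracle Model}. A metric space $(\cX,d)$ on $n$ points is hidden, and there are two ways to learn about it.
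\begin{itemize}[leftmargin=*]
\item \textbf{Weak oracle.} Each pair is \emph{corrupted} independently with probability $\delta$, once and for all. The answer $\td(x,y)$ equals $d(x,y)$ on uncorrupted pairs. The other answers are chosen by an adversary who sees $d$ and the corrupted set. They need not obey the triangle inequality.
\item \textbf{Strong oracle.} The algorithm may query individual points, and learns the true distance between any two queried points.
\end{itemize}

They asked whether metric optimization is possible with few strong queries, and showed that $\tilde\Theta(k)$ is the right number for $k$-clustering. For MST they proved that $o(n)$ strong queries force a ratio of $\Omega(\log n)$, and conjectured that $O(\log n)$ is attainable with none. Anand, Gupta, Jayaram, Lee and Vakilian~\cite{AGJLV} recently confirmed this for $\delta<1/4$. Their algorithm is not efficient, and they give evidence that polynomial time does not even allow a ratio of $n^{1/3-\Omega(1)}$.

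This leaves two issues. Each of these algorithms serves one objective, so none of them tells us how much of the metric survives the corruption. Moreover, the hard instances consist of polynomially many equidistant clusters. Their dimension is as large as possible, whereas data is commonly modeled as having low intrinsic dimension. We therefore ask:

\begin{quote}\centering\itshape
How much of a metric can be recovered from the weak oracle alone? In low dimension, can this be done efficiently and with a loss that does not grow with $n$?
\end{quote}

\subsection{Contributions}

We answer both questions for every constant $\delta<1/2$. The bounds are stated in terms of one parameter, which the algorithm is given.

\begin{definition}
For an integer $\Lambda\ge2$, a metric is \emph{$\Lambda$-coverable} if every ball of any radius $R$ lies in a union of $2^\Lambda$ balls of radius $R/\Lambda$.
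\end{definition}

A metric of doubling dimension $D\ge 2$ is $\Lambda$-coverable whenever $\Lambda\ge D\lceil\log_2\Lambda\rceil$, so $\Lambda=O(D\log D)$ suffices. Conversely, a $\Lambda$-coverable metric has doubling dimension at most $\Lambda$. Every metric is $\lceil\log_2n\rceil$-coverable. Finally, $\Lambda$-coverable implies $\Lambda^i$-coverable, so we may assume that $\Lambda$ exceeds any fixed constant.

\paragraph{Reconstruction.}
Let $r(x,k)$ be the least radius of a ball around $x$ with at least $k$ points, and let $\MST$ be the weight of a minimum spanning tree of $(\cX,d)$.

\begin{theorem}[Reconstruction]\label{thm:main}
For every $\delta<1/2$ there are constants $\Lambda_0,C$ such that the following holds for $\Lambda\ge\Lambda_0$ and $m=C\Lambda$. Given only the weak oracle of a $\Lambda$-coverable metric on $n\ge m$ points, a randomized algorithm computes estimates $\hd(x,y)$ in time $2^{O(\Lambda^2)}n^{O(1)}$. There are an event $\cE$ of probability at least $1-n^{-10}$, and random variables $e(x)\ge0$ that vanish outside $\cE$, such that on $\cE$
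\begin{equation}\label{eq:pair}
|\hd(x,y)-d(x,y)|\le \frac2\Lambda\, d(x,y)+e(x)+e(y)\qquad\text{for all }x,y\in\cX .
\end{equation}
For every $p\ge1$,
\begin{equation}\label{eq:moment}
\E\sum_{x}e(x)^p\le O_p(1)\sum_x\ \sum_{i\ge0:\,2^im\le n}4^{-i}\,r(x,2^im)^p .
\end{equation}
In particular, $\E\sum_xe(x)=O(\Lambda)\cdot\MST$.
\end{theorem}

Thus the adversary can blur a typical point only at the scale of its $O(\Lambda)$ nearest neighbors. Nothing is assumed about the density of the points or the aspect ratio. The algorithm does not know the values $e(x)$, and it does not need them for the applications.

\paragraph{Minimum Spanning Tree and other tasks.}
The estimates can be rounded to a metric and passed to an ordinary algorithm.

\begin{theorem}[MST and TSP]\label{thm:mst}
For every $\delta<1/2$ there is an algorithm that, given only the weak oracle of a $\Lambda$-coverable metric, runs in time $2^{O(\Lambda^2)}n^{O(1)}$ and outputs a spanning tree and a Hamiltonian cycle, each of expected true weight $O(\Lambda)\cdot\MST$.
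\end{theorem}

In bounded doubling dimension this is a constant-factor approximation in polynomial time. The time remains polynomial up to $\Lambda=O(\sqrt{\log n})$. For $\Lambda=o(\sqrt{\log n})$ the ratio is also better than the $O(\sqrt{\log n})$ of~\cite{BDJW}, which needs the promise that $\td$ is a metric. At the other extreme, $\Lambda=\lceil\log_2n\rceil$ covers all metrics, with the ratio $O(\log n)$ of~\cite{AGJLV} and time $n^{O(\log n)}$. Corollary~\ref{cor:tasks} gives additive guarantees for matchings and all other bounded-degree network design problems, and for $k$-median and $k$-means.

\paragraph{Lower bounds.}
As functions of $\Lambda$, both the ratio and the exponent are tight.

\begin{theorem}[Approximation lower bound]\label{thm:lb}
Fix $0<\delta<1/2$. Let $\Lambda$ be large and let $n$ be any multiple of $2^{\lfloor\Lambda/2\rfloor}$. Every MST algorithm that makes at most $n/20$ strong queries has expected ratio $\Omega(\Lambda)$ on some $\Lambda$-coverable metric with $n$ points.
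\end{theorem}

\begin{theorem}[Time lower bound]\label{thm:time}
Let $\delta=1/3$ and assume the Strongish Planted Clique Hypothesis. For some $c>0$, no MST algorithm that uses only the weak oracle has expected ratio $2^{c\Lambda}$ and running time $2^{o(\Lambda^2)}n^{O(1)}$ on $\Lambda$-coverable metrics.
\end{theorem}

In terms of doubling dimension, the best ratio therefore lies between $\Omega(D)$ and $O(D\log D)$ for $D=O(\log n)$. We do not close this last gap, and we make no attempt to optimize constants.

\subsection{Other Related Work}

The closest work is~\cite{AGJLV}. It searches for a cheap tree whose path lengths dominate most weak distances inside every set of $\Omega(\log n)$ points. For adversaries that only decrease distances, it gives an $O(\log^4n)$-approximation in quasi-polynomial time when $\delta\le0.1$. For adversaries that only increase them, it gives a constant factor. It also rules out any $o(n)$ ratio once $\delta\ge1/2$. Its evidence of computational hardness comes from low-degree lower bounds for planted coloring, while Theorem~\ref{thm:time} reduces from planted clique. Clustering in the model is studied further in~\cite{BDJ25,PBJ,FJV}, and noisy comparison oracles in~\cite{RLDGS}.

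Metric recovery has also been studied for points sampled from a regular measure and observed with stochastic noise~\cite{PSTW,HJM}. Huang, Jiradilok and Mossel~\cite{HJM} search exhaustively for internally tight sets and refine them by thresholding, a pattern we also use. In our setting both the points and the wrong values are worst-case.

From~\cite{BDJW} we take the use of medians against a heavy ball, the comparison of heavy-ball radii with the MST, and the block structure of the hard instance. We also use ball growing~\cite{Awe}, exhaustive sampling~\cite{AKK}, a scale-by-scale rule in the spirit of Lepski~\cite{Lep}, and the point-picking argument of geometric analysis. Hiding one planted clique among many follows Dughmi~\cite{Dug}.

\section{Preliminaries}\label{sec:prelim}

The adversary fixes $\td$ before the algorithm draws its random bits. We replace negative answers by $0$, and regard $\td(x,x)=0$ as uncorrupted. Hidden constants, including the exponent of $n$, depend only on $\delta$. Time counts arithmetic operations, and in Section~\ref{sec:apps} the answers are rationals of polynomial length.

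\paragraph{Notation.}
$\cB(x,r)$ is the closed ball in $d$. The median of $N$ numbers is the $\lceil N/2\rceil$-th smallest. If more than half of the numbers lie in an interval, so does the median. For a multiset $S$ of points, $\mu_S(y)$ is the median of $\td(a,y)$ over $a\in S$. All graphs have a loop at every vertex.

\paragraph{Parameters.}
Put $\gamma=1/2-\delta$, $\eps=1/\lceil10/\gamma\rceil$ and $A=\lceil10^4/\gamma^2\rceil$. For $j\ge0$ let
\[
q_j=A(\Lambda+j),\qquad m_j=q_j/\eps,\qquad k_j=2^{j+2}m_0 .
\]
Then $k_j\ge4m_j$. We take $m=k_1$, and take $\Lambda_0$ large in terms of $\gamma$; in particular $k_{j+1}\le2^{\Lambda+j}$. Let $J\ge2$ be the least index with $k_J>n$. Write $r_j(x)=r(x,k_j)$ for $j<J$ and $r_J(x)=\infty$. Note that $0<r_j(x)\le r_j(y)+d(x,y)$.

The analysis uses graphs $H_0\subseteq\dots\subseteq H_J$, which depend only on $d$. In $H_j$, the points $x$ and $y$ are adjacent if $d(x,y)\le\Lambda^4\min\{r_j(x),r_j(y)\}$. Let $N_j^h(x)$ be the set of points within $h$ steps of $x$ in $H_j$.

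\begin{lemma}\label{lem:degree}
$|N_j^1(x)|\le2^{9\Lambda}k_j$ for all $x$ and $j$.
\end{lemma}
\begin{proof}
For $j=J$ this holds because $n<k_J$. Otherwise let $r=r_j(x)$. A neighbor $y$ satisfies $r\le(1+\Lambda^4)r_j(y)$, so $r_j(y)>2r/\Lambda^5$. Cover $\cB(x,\Lambda^4r)$ by $2^{9\Lambda}$ balls of radius $r/\Lambda^5$. If one of these contains a neighbor $y$, it lies in $\cB(y,2r/\Lambda^5)$, which has fewer than $k_j$ points.
\end{proof}

\begin{definition}
A rectangle $U\times V\subseteq\cX^2$ is \emph{clean} if at most a $(1-\gamma)/2$ fraction of its ordered pairs are corrupted. A set $Z$ is \emph{$q$-regular} if $U\times V$ is clean for all $U,V\subseteq Z$ of size $q$.
\end{definition}

By averaging, all larger rectangles in a $q$-regular set are clean too. An unordered pair occurs at most twice in a rectangle, so Hoeffding's inequality gives, for fixed $U$ and $V$,
\begin{equation}\label{eq:hoeff}
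\Pr[U\times V\text{ is not clean}]\le\exp(-\gamma^2|U||V|/4).
\end{equation}

\section{Metric Reconstruction with the Weak Oracle}

This section proves Theorem~\ref{thm:main}. The median weak distance from $y$ to a tight cluster should estimate the true distance. In~\cite{BDJW} the cluster is found by strong queries. We must find it from weak answers, and the adversary can then steer us toward a cluster whose pairs with $y$ are mostly corrupted.

The main remedy is to use \emph{stable} sets, whose size barely changes when their radius grows a little. A stable set nearly coincides with a true ball, so it cannot be steered. Algorithm~\ref{alg:one} uses stable sets of smaller and smaller size, until a typical point has only $2^{O(\Lambda)}$ undetermined distances. Each round looks only at the pairs left by the previous one. This keeps both the search and the union bounds local.

Stable sets can be coarser than the target resolution by a factor of order $\Lambda$. Algorithm~\ref{alg:two} closes this gap with unstable sets, each of which may mislead $O(\Lambda)$ points. It uses them only where no stable set exists. Balls grow exponentially in such places, and we show that this growth pays for the misled points.

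\subsection{Anchors and Probes}

The \emph{width} $w=w_q(S)$ of a set $S$ is the maximum, over $U,V\subseteq S$ of size $q$, of the median of $\td$ on $U\times V$. It can be computed in time $2^{O(|S|)}$. For the analysis, fix a \emph{center} $c(S)\in S$ that maximizes $|S\cap\cB(c(S),2w)|$. We say that $S$ \emph{misleads} $y$ if $|\mu_S(y)-d(c(S),y)|>2w$. We call the sets $S$ to which we apply these notions \emph{anchors}.

\begin{lemma}\label{lem:anchor}
Let $Z$ be $q$-regular, and let $S\subseteq Z$ have $|S|\ge q/\eps$ and width $w$. Then
\begin{enumerate}[label=(\roman*),nosep]
\item $w$ is at most the diameter of $S$;
\item fewer than $q$ points of $S$ lie outside $\cB(c(S),2w)$;
\item $S$ misleads fewer than $q$ points of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because most pairs of each rectangle are uncorrupted.

In each $q\times q$ rectangle of $S$, at least half the pairs have $\td\le w$, so at least a $\gamma/2$ fraction have $d\le w$. By averaging, the same is true of $S\times S$. Hence some $c'\in S$ has at least $\gamma|S|/2\ge q$ points of $S$ within distance $w$. If $q$ points of $S$ lay outside $\cB(c',2w)$, we would get a rectangle with no pair at distance at most $w$. So there are fewer than $q$ such points, and (ii) follows from the choice of $c(S)$.

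If $y$ is misled, then at least half of the points of $S$ lie outside $\cB(c(S),2w)$ or form a corrupted pair with $y$. By (ii), more than a $1/2-\eps>(1-\gamma)/2$ fraction of $S\times\{y\}$ is corrupted. So $q$ misled points would form a rectangle with $S$ that is not clean.
\end{proof}

Given an anchor $S$ of width $w=w_{q_j}(S)$ and a set $Y$, let $T(t)=\{y\in Y:\mu_S(y)\le t\}$. Call $t$ \emph{stable} if
\[
|T(t)|\ge k_j/2\qquad\text{and}\qquad|T(t+4w)|\le(1+\eps)|T(t)| .
\]

\begin{lemma}\label{lem:stable}
Let $S$ and $Y$ lie in a $q_j$-regular set, with $|S|=m_j$. Let $t$ be stable, put $\tau=t+2w$, and suppose that $B=\cB(c(S),\tau)\subseteq Y$. Then $|B|\ge k_j/4$. Moreover, $|\mu_{T(t)}(y)-d(c(S),y)|\le\tau$ for every $y\in\cX$ such that $B\times\{y\}$ is clean.
\end{lemma}
\begin{proof}
Write $T=T(t)$, and let $F$ be the set of misled points of $Y$. Then $|F|<q_j\le\eps|T|$. We have $T\setminus F\subseteq B$ and $B\setminus F\subseteq T(t+4w)$, so $(1-\eps)|T|\le|B|\le(1+2\eps)|T|$. The number of points of $T$ that lie outside $B$ or form a corrupted pair with $y$ is at most
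\[
\eps|T|+\tfrac{1-\gamma}{2}(1+2\eps)|T|<|T|/2 .
\]
Every other $a\in T$ has $|\td(a,y)-d(c(S),y)|\le\tau$.
\end{proof}

\begin{definition}
A \emph{probe} is a pair $P=(T,\tau)$ with $\emptyset\ne T\subseteq\cX$ and $\tau\ge0$. Write $\mu_P=\mu_T$ and $\rho(x,P)=\mu_P(x)+2\tau$. The probe is \emph{sound on $W$} if some point $c$ satisfies $|\mu_P(y)-d(c,y)|\le\tau$ for all $y\in W$.
\end{definition}

If $P$ is sound on $W$ and $x,y\in W$, then
\begin{equation}\label{eq:probe}
|\mu_P(y)-d(x,y)|\le\rho(x,P)\qquad\text{and}\qquad\rho(x,P)\le d(x,y)+2\rho(y,P).
\end{equation}
The first bound follows from $d(x,c)\le\mu_P(x)+\tau$, and the second from $\mu_P(x)\le\mu_P(y)+d(x,y)+2\tau$. So $\rho(x,P)$ is a computable bound on the error made when $P$ stands in for $x$.

\subsection{Resolving Long Distances}

Algorithm~\ref{alg:one} maintains a graph $G$ of unresolved pairs. We write $N^h(\cdot)$ for the set of points within $h$ steps in $G$, and $N=N^1$. Each point $x$ holds a probe $P_x$, and $\rho_x=\rho(x,P_x)$. A point without a probe has $\rho_x=\infty$, and operations that need a missing probe are skipped. Let $M_j=2n\cdot2^{(9\Lambda+1)A\Lambda}4^{m_j}$.

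\begin{algorithm}[ht]
\caption{Resolving long distances}\label{alg:one}
\textbf{Init:} $G$ is complete, $\ub(x,y)=\infty$ for all pairs, and no point holds a probe.

For $j=J-1,\dots,0$, perform round $j$. All points finish each line before the next begins.
\begin{enumerate}[leftmargin=*,itemsep=1pt]
\item Each $x$ with $|N(x)|\ge k_j$ repeats the following $M_j$ times. Draw a multiset $\Sigma$ of $A\Lambda$ independent uniform points of $N(x)$. Let $Q$ be the $k_j/2$ points of $N(x)$ with the smallest $\mu_\Sigma$. Draw a uniform subset $S\subseteq Q$ of size $m_j$.
\item For each such $S$, let $w=w_{q_j}(S)$ and $Y=N^2(x)$. For every stable $t\in\mu_S(Y)$ with $2(t+2w)<\min_{a\in S}\rho_a$, the point $x$ creates the probe $(T(t),t+2w)$.
\item Let $P'_x$ minimize $\rho(x,\cdot)$ among the probes just created by $x$ and those held by points of $N(x)$. Put $\rho'_x=\rho(x,P'_x)$.
\item Consider each edge of $G$ that is not a loop. If its endpoints can be named $x,y$ so that $\mu_{P'_x}(y)>\Lambda\rho'_x$, set $\hd(x,y)=\min\{\mu_{P'_x}(y),\ub(x,y)\}$ and mark the edge. Otherwise set $\ub(x,y)=(\Lambda+1)\min\{\rho'_x,\rho'_y\}$.
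\item Let $P_x$ minimize $\rho(x,\cdot)$ among the $P'_y$ with $y\in N(x)$. Then delete the marked edges.
\end{enumerate}
\end{algorithm}

Since $x\in N(x)$, the values $\rho_x$, $\rho'_x$ and $\ub(x,y)$ never increase. Since $j\le\log_2n$, we have $2^{m_j}=2^{O(\Lambda)}n^{O(1)}$, so the running time is $2^{O(\Lambda^2)}n^{O(1)}$.

\paragraph{The analysis.}
We first show that Line 1 finds a tight anchor.

\begin{lemma}\label{lem:sample}
Let $r=r_j(u)$ and $B=\cB(u,r)$. Suppose that, at the start of round $j$, we have $B\subseteq N(u)$ and $|N(u)|\le2^{9\Lambda+1}k_j$, and that $B\times\{y\}$ is clean for all $y\in N(u)$. Then with probability at least $1-e^{-n}$, some set $S$ drawn by $u$ lies in $\cB(u,3r)$.
\end{lemma}
\begin{proof}
In one repetition, $\Sigma$ lies in $B$ with probability at least $2^{-(9\Lambda+1)A\Lambda}$. Condition on this, so that its points are independent and uniform in $B$. By Hoeffding's inequality, a given $y\in N(u)$ has $|\mu_\Sigma(y)-d(u,y)|>r$ with probability at most $e^{-\gamma^2A\Lambda/2}\le2^{-9\Lambda-5}$. By Markov's inequality, with probability at least $1/2$ there are at most $k_j/8$ such points.

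In that case at least $7k_j/8$ points of $B$ have $\mu_\Sigma\le2r$. Hence all points of $Q$ have $\mu_\Sigma\le2r$, and at least $3k_j/8$ of them lie in $\cB(u,3r)$. As $m_j\le k_j/4$, each successive point of $S$ falls in this ball with probability at least $1/4$. So one repetition succeeds with probability at least $n/M_j$.
\end{proof}

When $\Lambda$ is small compared with $\log n$, some neighborhoods will be heavily corrupted. We contain the damage by following only the points that can influence a given $x$. For $-1\le j<J$ let
\[
W_j(x)=N_{j+1}^{10(j+2)}(x).
\]
These sets depend only on $d$. For $j\ge0$ and $v\in W_{j-1}(x)$ we have $N^{10}_{j+1}(v)\subseteq W_j(x)$. For $0\le j<J$, let $E_j(x)$ be the event that
\begin{enumerate}[label=(\alph*),nosep]
\item $N_{j+1}^{10}(v)$ is $q_j$-regular for every $v\in W_j(x)$, and
\item $B\times\{y\}$ is clean for every ball $B\subseteq W_j(x)$ with $|B|\ge k_j/4$ and every $y\in W_j(x)$.
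\end{enumerate}

\begin{lemma}\label{lem:rare}
$E_j(x)$ fails with probability at most $2^{-20(\Lambda+j)}$.
\end{lemma}
\begin{proof}
Let $\ell=\Lambda+j$. By Lemma~\ref{lem:degree}, neighborhoods in $H_{j+1}$ have at most $2^{10\ell}$ points. So $|N_{j+1}^{10}(v)|\le2^{100\ell}$ and $|W_j(x)|\le2^{100\ell(j+2)}$. Note that $\ell(j+2)\le\min\{\ell^2,3\cdot2^j\Lambda\}$. By~\eqref{eq:hoeff}, condition (a) fails with probability at most
\[
|W_j(x)|\,2^{200\ell q_j}e^{-\gamma^2q_j^2/4}\le\exp\big(\ell^2(100+200A-\gamma^2A^2/4)\big).
\]
There are at most $|W_j(x)|^2$ balls in (b), so (b) fails with probability at most
\[
|W_j(x)|^3e^{-\gamma^2k_j/16}\le\exp\big(2^j\Lambda(900-\gamma^2A/4)\big).
\]
By the choice of $A$, both bounds are at most $2^{-21\ell}$.
\end{proof}

Since $W_{J-1}(x)=\cX$, the event $E_{J-1}$ does not depend on $x$. It fails with probability at most $n^{-20}$, because $n<k_J\le2^{\Lambda+J-1}$. Let $\cE$ be the event that $E_{J-1}$ holds and that the conclusion of Lemma~\ref{lem:sample} holds for every $u$ and $j$ that satisfy its hypothesis. Then $\Pr[\cE]\ge1-n^{-20}-n^2e^{-n}\ge1-n^{-10}$.

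\begin{lemma}\label{lem:inv}
Fix $x$ and $0\le j<J$. Suppose that $\cE$ occurs and that $E_i(x)$ holds for all $j\le i<J$. After round $j$, every $v\in W_{j-1}(x)$ satisfies the following.
\begin{enumerate}[label=(I\arabic*),itemsep=1pt]
\item $P_v$ is sound on $W_j(x)$, and $\rho_v\le\Lambda^2r_j(v)$.
\item If $y\in N(v)\setminus\{v\}$, then $d(v,y)\le\ub(v,y)\le\Lambda^4\min\{r_j(v),r_j(y)\}$. Hence $N(v)\subseteq N_j^1(v)$.
\item If $y\notin N(v)$, then $|\hd(v,y)-d(v,y)|\le2d(v,y)/\Lambda$ and $\rho_v\le2d(v,y)$. Hence $\cB(v,s)\subseteq N(v)$ whenever $s<\rho_v/2$.
\item If $R\le\rho_v/10$, $u\in\cB(v,R)$ and $r_j(u)\le s\le R$, then
\begin{equation}\label{eq:growth}
|\cB(u,s)|\ge\frac{k_j}{8}\exp\Big(\frac{\eps s}{48\,r_j(u)}\Big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We use downward induction on $j$, and write $W=W_j(x)$. At the start of round $j$, the points of $W$ satisfy (I2) and (I3) with index $j+1$, and their probes are sound on $W$. For the first round this is trivial. Below, $N$, $P_a$ and $\rho_a$ refer to the start of the round. Fix $v\in W_{j-1}(x)$. By (I2), $N^{10}(v)\subseteq N_{j+1}^{10}(v)\subseteq W$, and $N^{10}_{j+1}(v)$ is $q_j$-regular. Fix $u\in N(v)$ and put $r=r_j(u)$.

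\medskip\noindent\textbf{Step 1: every probe available to $u$ in Line 3 is sound on $W$.}
For old probes this is the induction hypothesis. Consider a new probe $(T,\tau)$ that comes from an anchor $S\subseteq N(u)$ with center $c$. Line 2 ensures $\tau<\rho_c/2$, so (I3) gives $\cB(c,\tau)\subseteq N(c)\subseteq N^2(u)\subseteq W$. Lemma~\ref{lem:stable} and part (b) of $E_j(x)$ show that the probe is sound, with $c$ as the witness.

\medskip\noindent\textbf{Step 2: inequality \eqref{eq:growth} holds whenever $r\le s<\rho'_u/4$.}
For $s<31r$ the right side is less than $k_j$, and there is nothing to prove. So let $31r\le s<\rho'_u/4$. Since $\rho_u\ge\rho'_u$, (I3) gives $\cB(u,r)\subseteq N(u)$. The other hypotheses of Lemma~\ref{lem:sample} follow from Lemma~\ref{lem:degree} and $E_j(x)$. So $u$ draws an anchor $S\subseteq\cB(u,3r)$. It has width $w\le6r$, and its center $c$ satisfies $d(u,c)\le3r$.

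Let $t_i=(16+24i)r$. Each point of $\cB(u,r)$ that is not misled has $\mu_S\le4r+2w\le t_0$. Hence $|T(t_0)|\ge k_j-q_j\ge k_j/2$.

Suppose that $t_i$ is stable. The largest $t\le t_i$ in $\mu_S(Y)$ is then stable too, and $\tau=t+2w\le t_i+12r$. If $u$ creates the corresponding probe, then $\rho'_u\le d(u,c)+3\tau$ by Step 1. Otherwise some $a\in S$ has $\rho_a\le2\tau$, and \eqref{eq:probe} gives $\rho'_u\le\rho(u,P_a)\le3r+4\tau$. In both cases $\rho'_u\le(115+96i)r$.

Now take $I=\lfloor(s/r-31)/24\rfloor$. For $i<I$ we have $(115+96i)r\le4s<\rho'_u$, so $t_i$ is not stable. As $t_{i+1}\ge t_i+4w$, it follows that $|T(t_I)|\ge(1+\eps)^Ik_j/2$. At least half of $T(t_I)$ is not misled, and these points lie within $t_I+2w+3r\le s$ of $u$. So $|\cB(u,s)|\ge(1+\eps)^Ik_j/4$. This gives \eqref{eq:growth}, because $I\ge s/(24r)-3$, $(1+\eps)^3\le2$ and $1+\eps\ge e^{\eps/2}$.

\medskip\noindent\textbf{Step 3: $\rho'_u\le\Lambda^2r$.}
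Otherwise, apply Step 2 with $s=\Lambda^2r/4$. By (I3) the ball $\cB(u,s)$ lies in $N(u)$. Hence $e^{\eps\Lambda^2/192}/8\le2^{9\Lambda+1}$, which is false for $\Lambda\ge\Lambda_0$.

\medskip\noindent\textbf{Step 4: the new state.}
Let $\rho_v^+$ be the value of $\rho_v$ after the round. Steps 1 and 3 give (I1). By Line 5 and \eqref{eq:probe},
\begin{equation}\label{eq:adopt}
\rho_v^+\le d(v,u)+2\rho'_u\qquad\text{for all }u\in N(v).
\end{equation}
If the edge $vy$ is not marked, then \eqref{eq:probe} gives $d(v,y)\le(\Lambda+1)\rho'_z$ for both $z\in\{v,y\}$. Together with Step 3, this proves (I2).

If the edge is marked using $P'_z$, where $z\in\{v,y\}$, then \eqref{eq:probe} gives $d(v,y)>(\Lambda-1)\rho'_z$. The estimate has error at most $\rho'_z\le2d(v,y)/\Lambda$, since truncating at the old value $\ub(v,y)\ge d(v,y)$ cannot increase the error. Also $\rho_v^+\le2d(v,y)$ by \eqref{eq:adopt}. Edges deleted earlier keep their estimates, and $\rho_v^+\le\rho_v$. This proves (I3).

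Finally, let $0<R\le\rho_v^+/10$ and $u\in\cB(v,R)$. Then $u\in N(v)$, and \eqref{eq:adopt} gives $\rho'_u>4R$. So (I4) follows from Step 2.
\end{proof}

\subsection{Estimating Short Distances}

From now on, $G$, $P_x$ and $\rho_x$ have their final values, and widths are taken with $q=q_0$. Let $P_x^*$ minimize $\rho(x,\cdot)$ among the $P_y$ with $y\in N(x)$, and put $\sigma_x=\rho(x,P_x^*)\le\rho_x$. The \emph{scales of $x$} are the numbers $R=2^i$, $i\in\mathbb Z$, in the interval $[\sigma_x/\Lambda^2,\sigma_x/256]$.

An \emph{$R$-candidate} is a set $S$ of $k_1$ points such that
\begin{itemize}[nosep]
\item $S\subseteq N(h)$ for some $h$ with $|N(h)|\le2^{9\Lambda}k_0$,
\item $S$ has width at most $2R$, and
\item $\rho_a\ge100R$ for all $a\in S$.
\end{itemize}
An $R$-candidate $S'$ \emph{covers} an $R$-candidate $S$ if $S'$ meets $N(S)$ and at least half of the points $a\in S$ have $\mu_{S'}(a)\le24R$.

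\begin{algorithm}[ht]
\caption{Estimating short distances}\label{alg:two}
\begin{enumerate}[leftmargin=*,itemsep=1pt]
\item For each $R$ that is a scale of some point, build a family $\cS_R$. Scan the $R$-candidates in any order, and add each one that is not covered by a candidate added earlier.
\item For each edge $xy$ of $G$ with $x\neq y$, name its endpoints arbitrarily and set $g=\mu_{P_x^*}(y)$.
\begin{enumerate}[nosep]
\item Go through the scales $R$ of $x$ in decreasing order. Among the $S\in\cS_R$ that meet $N^2(x)$, if there are any, choose one that minimizes $\mu_S(x)$. Replace $g$ by the point of $[g-600R,g+600R]$ closest to $\mu_S(y)$.
\item Set $\hd(x,y)=\min\{g,\ub(x,y)\}$.
\end{enumerate}
\end{enumerate}
Any estimate that remains undefined is set to $0$.
\end{algorithm}

There are $O(n\log\Lambda)$ scales and at most $n2^{10\Lambda k_1}$ candidates per scale. So the running time is $2^{O(\Lambda^2)}n^{O(1)}$.

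\paragraph{The analysis.}
Assume that $\cE$ occurs. Call $x$ \emph{good} if $E_j(x)$ holds for all $j$. For a good $x$, Lemma~\ref{lem:inv} gives $N^{10}(x)\subseteq W_{-1}(x)\subseteq N^{10}_1(x)$. So $N^{10}(x)$ is $q_0$-regular, and its points satisfy (I1)--(I4) with $j=0$.

Call $S\in\cS_R$ \emph{relevant} if it meets $N^2(x)$ for some good $x$. Any two points of a candidate are within two steps in $G$. Hence $S\subseteq N^4(x)$ and $N^3(S)\subseteq N^7(x)$. By Lemma~\ref{lem:anchor}, a relevant $S$ has fewer than $q_0$ points outside $\cB(c(S),4R)$, and it misleads fewer than $q_0$ points of $N^3(S)$.

Let $f(v)$ be the largest $R$ such that some relevant $S\in\cS_R$ misleads $v$ and has $v\in N^3(S)$. Put $f(v)=0$ if there is no such $R$.

\begin{lemma}\label{lem:short}
If $x$ is good and Algorithm~\ref{alg:two} processes the edge $xy$ in this order, then
\[
|\hd(x,y)-d(x,y)|\le2000R^*,\qquad\text{where }R^*=\max\{r_1(x),f(x),f(y)\}.
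\]
\end{lemma}
\begin{proof}
By \eqref{eq:probe}, the initial error of $g$ is at most $\sigma_x$. Consider a scale $R>R^*$ of $x$, and let $S_x$ be any $k_1$ points of $\cB(x,R)$. By (I3), $S_x\subseteq N(x)$, and $|N(x)|\le2^{9\Lambda}k_0$ by (I2). The width of $S_x$ is at most $2R$. For $a\in S_x$, \eqref{eq:probe} gives $256R\le\sigma_x\le R+2\rho_a$. So $S_x$ is an $R$-candidate.

We claim that some $S'\in\cS_R$ meets $N^2(x)$ and has $d(c(S'),x)\le29R$. This is clear if $S_x\in\cS_R$. Otherwise some $S'\in\cS_R$ covers $S_x$. Then $S'$ meets $N^2(x)$, and $S_x\subseteq N^3(S')$. At least $k_1/2>q_0$ points $a\in S_x$ have $\mu_{S'}(a)\le24R$, and one of them is not misled. This gives $d(c(S'),x)\le24R+4R+R$.

Since $R>f(x)$ and $R>f(y)$, no member of $\cS_R$ that meets $N^2(x)$ misleads $x$ or $y$. So the chosen $S$ satisfies
\[
\mu_S(x)\le33R,\qquad d(c(S),x)\le37R,\qquad|\mu_S(y)-d(x,y)|\le41R .
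\]
Before this update, the error of $g$ is at most $\sigma_x<512R$ if $R$ is the first scale. Otherwise it is at most $82R$, by induction. The update therefore sets $g=\mu_S(y)$.

Once all scales above $R^*$ are processed, the error is at most $512R^*$. Indeed, if there are none, then $\sigma_x<512R^*$. If there are some, the last one satisfies $R/2\le R^*$, because $\sigma_x/\Lambda^2\le r_0(x)\le R^*$. The remaining scales move $g$ by at most $1200R^*$ in total. By (I2), the final truncation does not increase the error.
\end{proof}

It remains to bound $f$. Counting misled points scale by scale would lose a factor equal to the number of scales. The next lemma avoids this loss by using the growth in (I4).

\begin{lemma}\label{lem:charge}
For every $p\ge1$, $\ \sum_vf(v)^p\le O_p(1)\sum_vr_0(v)^p$.
\end{lemma}
\begin{proof}
\textbf{Step 1: the centers of relevant members of $\cS_R$ are more than $16R$ apart.}
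Suppose that $S'$ was added before $S$, and that their centers $c'$ and $c$ are within $16R$. Since $\rho_c\ge100R$, (I3) gives $c'\in N(c)$. So $S'$ meets $N(S)$, and $S\subseteq N^3(S')$. All but $2q_0\le k_1/2$ points $a\in S$ lie in $\cB(c,4R)$ and are not misled by $S'$. These points have $\mu_{S'}(a)\le16R+4R+4R$. So $S'$ covers $S$, a contradiction.

\medskip\noindent\textbf{Step 2: each such center $c$ satisfies}
\begin{equation}\label{eq:budget}
\sum_{v\in\cB(c,8R)}r_0(v)^{p+1}\ge\Omega_p(1)\cdot k_0R^{p+1}.
\end{equation}
At least $k_1-q_0\ge k_0$ points lie in $\cB(c,4R)$, so $r_0(c)\le4R$. Let $\phi(u)=1-d(c,u)/(8R)$, and choose $u\in\cB(c,8R)$ to maximize $\phi(u)^2/r_0(u)$. Put $s=4R\phi(u)$ and $\lambda=s/r_0(u)$.

Comparing $u$ with $c$ gives $\phi(u)^2/r_0(u)\ge1/(4R)$, that is, $\lambda\ge1/\phi(u)\ge1$. Hence $r_0(u)=4R\phi(u)/\lambda\ge4R/\lambda^2$. Every $v\in\cB(u,s)$ has $\phi(v)\ge\phi(u)/2$. So $v\in\cB(c,8R)$, and the choice of $u$ gives $r_0(v)\ge r_0(u)/4\ge R/\lambda^2$.

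Since $8R\le\rho_c/10$, we may apply (I4) at $c$ to the ball $\cB(u,s)$. The left side of \eqref{eq:budget} is thus at least
\[
\frac{k_0}8\,e^{\eps\lambda/48}\lambda^{-2(p+1)}R^{p+1}.
\]
The function $e^{\eps\lambda/48}\lambda^{-2(p+1)}$ has a positive minimum on $\lambda\ge1$, which proves \eqref{eq:budget}.

\medskip\noindent\textbf{Step 3: summing over scales.}
Let $n_R$ be the number of relevant members of $\cS_R$. The balls $\cB(c,8R)$ around their centers are disjoint, and each point $v$ in them has $r_0(v)\le12R$. Using $q_0\le k_0$,
\[
\sum_vf(v)^p\le\sum_Rq_0n_RR^p\le O_p(1)\sum_v\ \sum_{R\ge r_0(v)/12}\frac{r_0(v)^{p+1}}{R}\le O_p(1)\sum_vr_0(v)^p .
\]
The last inequality holds because $R$ ranges over powers of two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithms~\ref{alg:one} and~\ref{alg:two}, and suppose that $\cE$ occurs. For good $x$ put $e(x)=2000(r_1(x)+f(x))$. For any other $x$, let $j\le J-2$ be the largest index for which $E_j(x)$ fails, and put $e(x)=\Lambda^4r_{j+1}(x)$.

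If both endpoints of a pair are good, then \eqref{eq:pair} follows from (I3) or from Lemma~\ref{lem:short}. Now suppose that $x$ is not good, with index $j$. Lemma~\ref{lem:inv} applies to $x$ after round $j+1$. If the edge $xy$ has been deleted by then, (I3) gives \eqref{eq:pair}. Otherwise $d(x,y)\le\ub(x,y)\le e(x)$ at that time, by (I2). Caps never increase, so the final estimate also lies in $[0,e(x)]$, and \eqref{eq:pair} holds.

By Lemmas~\ref{lem:rare} and~\ref{lem:charge},
\[
\E\sum_xe(x)^p\le O_p(1)\sum_xr_1(x)^p+\sum_x\sum_{j=0}^{J-2}2^{-20(\Lambda+j)}\Lambda^{4p}r_{j+1}(x)^p .
\]
This gives \eqref{eq:moment}, because $r_{j+1}(x)=r(x,2^jm)$ and $2^{-20\Lambda}\Lambda^{4p}=O_p(1)$.

Finally, fix a Hamiltonian cycle of weight at most $2\MST$. The radius $r(x,k)$ is at most the total length of the $k-1$ edges that follow $x$ on the cycle. Hence $\sum_xr(x,k)\le2k\,\MST$. For $p=1$, the right side of \eqref{eq:moment} is therefore $O(\sum_i2^{-i}m)\cdot\MST=O(\Lambda)\cdot\MST$.
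\end{proof}

\section{Minimum Spanning Tree and Other Optimization Tasks}\label{sec:apps}

The estimates $\hd$ need not form a metric, so we first round them. Fix $p\in\{1,2\}$. Minimize $\sum_xe'(x)^p$ over all pseudometrics $d'$ on $\cX$ and all $e'\ge0$, subject to
\[
|\hd(x,y)-d'(x,y)|\le\tfrac2\Lambda d'(x,y)+e'(x)+e'(y)\qquad\text{for all }x,y .
\]
This is a feasible linear or convex quadratic program, so it can be solved in polynomial time~\cite{KTK}. On $\cE$, the pair $(d,e)$ is feasible. Hence $b=e+e'$ satisfies $\sum_xb(x)^p\le2^p\sum_xe(x)^p$. Adding the constraint to \eqref{eq:pair} and rearranging gives
\begin{equation}\label{eq:round}
\begin{aligned}
d(x,y)&\le(1+5/\Lambda)\,d'(x,y)+2b(x)+2b(y),\\
d'(x,y)&\le(1+5/\Lambda)\,d(x,y)+2b(x)+2b(y).
\end{aligned}
\end{equation}

\begin{corollary}\label{cor:tasks}
On the event $\cE$ the following hold, where $\OPT$ is the optimum under $d$.
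\begin{enumerate}[label=(\roman*)]
\item Let $p=1$, and let $\mathcal F$ be any family of graphs on $\cX$ of maximum degree at most $\Delta$. An $\alpha$-approximate minimum-weight member of $\mathcal F$ under $d'$ has true weight at most
\[
(1+O(1/\Lambda))\,\alpha\,\OPT+O(\alpha\Delta)\sum_xe(x).
\]
\item For $k$-median ($p=1$) and $k$-means ($p=2$), one can compute from $d'$, in polynomial time, centers and an assignment of true cost $O(\OPT+\sum_xe(x)^p)$. This bound is in expectation over a final random choice of centers.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), sum \eqref{eq:round} over the edges of the chosen graph and of an optimal graph. Each $b(x)$ occurs at most $\Delta$ times in each sum.

For (ii), given a partition $\cC$ into at most $k$ parts, let
\[
\Phi_d(\cC)=\sum_{K\in\cC}\frac1{|K|}\sum_{x,y\in K}d(x,y)^p .
\]
This is the expected cost when each part receives a uniformly random member as its center. By the triangle inequality, it is at most $2^p$ times the cost of any choice of centers. So a constant-factor algorithm~\cite{AGK,ANSW} run on $d'$ yields a partition that minimizes $\Phi_{d'}$ up to a constant. By \eqref{eq:round}, each of $\Phi_d$ and $\Phi_{d'}$ is at most a constant times the other, plus $O(\sum_xb(x)^p)$. Output this partition with random centers.
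\end{proof}

Some additive term in (ii) is necessary, since a purely multiplicative guarantee needs $\Omega(k)$ strong queries~\cite{BDJW}.

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
We may assume $\Lambda\ge\Lambda_0$. Every Hamiltonian cycle has weight at most $n\cdot\MST$, which settles the case $n<m$. Otherwise compute $d'$ with $p=1$, and shortcut an Euler tour of its minimum spanning tree. Corollary~\ref{cor:tasks}(i) applies with $\alpha=\Delta=2$. So on $\cE$ the cycle has true weight $O(\MST+\sum_xe(x))$. The complement of $\cE$ contributes at most $n^{-9}\,\MST$ to the expectation. By Theorem~\ref{thm:main}, the expected weight is $O(\Lambda)\cdot\MST$. Deleting one edge gives the spanning tree.
\end{proof}

\section{Lower Bounds}

\subsection{Lower Bound on the Approximation Ratio}

We place many copies of a block instance, in the style of~\cite{BDJW}, along a line. A counting argument then handles all strong queries at once.

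\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $N=2^{\lfloor\Lambda/2\rfloor}$, $b=\lfloor\ln N/(10\ln(1/\delta))\rfloor$ and $L=\lceil N/b\rceil$. Then $b=\Theta(\Lambda)$, $\delta^{-b}\le N^{1/10}$ and $L\ge\sqrt N$.

\medskip\noindent\textbf{Construction of the metric.}
Split $\cX$ into groups of size $N$, numbered $1,\dots,n/N$. Give each point an independent uniform label in $\{1,\dots,L\}$. A pair with the same group and the same label is \emph{short}, and has distance $1$. Any other pair, from groups $i$ and $i'$, has distance $b(1+|i-i'|)$. This is a metric, and $\MST\le n+(bL+2b)n/N\le5n$.

The metric is $\Lambda$-coverable. A ball of radius $R<\Lambda b$ has at most $2\Lambda N\le2^\Lambda$ points. A ball of radius $R\ge\Lambda b$ meets at most $2R/b$ consecutive groups. A ball of radius $R/\Lambda$ then covers at least $R/(2\Lambda b)$ consecutive groups, so $4\Lambda+1$ of them suffice.

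\medskip\noindent\textbf{Construction of the weak oracle.}
The adversary reports $1$ on each corrupted pair within a group, and tells the truth otherwise. The answers are determined by the graph $\Gamma$ of pairs reported as $1$.

\medskip
Let $\pi_0$ be the law of a graph that contains each pair within a group independently with probability $\delta$. Call a labeling \emph{typical} if it has at most $nb$ short pairs. By Markov's inequality, this has probability at least $1/2$. For a typical labeling,
\[
\Pr[\Gamma\mid\text{labels}]\le\delta^{-nb}\pi_0(\Gamma)\le N^{n/10}\pi_0(\Gamma).
\]

By Yao's principle we may take the algorithm to be deterministic. We let each strong query return the label of the point, which only helps the algorithm. For a fixed $\Gamma$, it then has at most $L^{n/20}$ possible outputs. In a fixed tree, the edges within groups form a forest, so they are short independently with probability $1/L$. The tree thus has $n/2$ or more short edges with probability at most $2^nL^{-n/2}$.

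Summing over $\Gamma$, the probability that the labeling is typical and the output has at least $n/2$ short edges is at most
\[
N^{n/10}\cdot L^{n/20}\cdot2^nL^{-n/2}\le(2N^{-1/8})^n\le1/4 .
\]
So with probability at least $1/4$ the output has weight at least $(n/2-1)b=\Omega(\Lambda)\cdot\MST$.
\end{proof}

\subsection{Lower Bound on the Running Time}

The Strongish Planted Clique Hypothesis~\cite{MRS} asserts the following for some $\beta\in(0,1/2)$. No algorithm running in time $N^{o(\log N)}$ accepts $G(N,1/2)$ with a planted clique of size $\lceil N^\beta\rceil$ with probability at least $2/3$, while accepting $G(N,1/2)$ with probability at most $1/3$.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $c=\beta/6$ and $\kappa=\lceil N^\beta\rceil$, and suppose that such an algorithm exists. Given an input graph on $N$ vertices, add $N$ disjoint cliques of $\kappa$ new vertices each. Join every other pair that involves a new vertex independently with probability $1/2$. Rename the $n=N+N\kappa\le N^2$ vertices at random, and delete each edge independently with probability $1/3$. Let $\td$ be $1$ on edges and $\kappa$ on non-edges.

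Run the algorithm with $\Lambda=\lceil\log_2n\rceil$, halting it at its time bound, which is $N^{o(\log N)}$. List the vertices of its tree in depth-first order. Accept if some $z=\lceil3\log_2N\rceil$ consecutive vertices form a clique of the input graph. With probability $1-o(1)$, the graph $G(N,1/2)$ has no clique of size $z$, and we reject.

In the planted case, let $d$ be $1$ inside each of the $N+1$ cliques and $\kappa$ elsewhere. Then $\td$ differs from $d$ on each pair independently with probability exactly $1/3$. So $\td$ is a legal weak oracle for $d$, and $\MST\le n+2N\kappa\le3n$.

The promised ratio is $\alpha=2^{c\Lambda}\le N^{\beta/2}$. The depth-first order is a tour of expected weight at most $6\alpha n$, so in expectation it has $O(\alpha N)$ steps of length $\kappa$. A clique with no $z$ consecutive vertices is cut into at least $\kappa/z$ runs, and each run is followed by such a step. The expected fraction of such cliques is therefore $O(\alpha z/\kappa)=o(1)$.

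Given $d$ and $\td$, the planted clique is uniformly distributed among the $N+1$ cliques. So we accept with probability $1-o(1)$, contradicting the hypothesis.
\end{proof}

\end{document}
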